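\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper, total={6in, 23.7cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\K{\mathcal{K}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm{d}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Rarefaction waves in Euler alignment system]{An elementary approach to vacuum and rarefaction waves in pressureless Euler alignment system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31; 35B40; 35R11}
\keywords{Pressureless Euler alignment system, weak solutions, vacuum, rarefaction waves}

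\begin{abstract}
We give short proofs of the theorems of Cygan and Karch on the existence, decay and scaling limit of weak solutions to the fractional Euler alignment system on the line. The scaling limit follows from one choice of a test function, and solutions are constructed from an ordinary differential equation. One assertion of their asymptotic theorem is false and is corrected here: the velocity does approach a rarefaction wave, but the limit density is in general not uniform. We compute this density and characterize the data for which it is uniform.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main results of this work}
This paper concerns the Euler alignment system
\begin{equation}\label{EA}
\rho_t+(\rho u)_x=0,\qquad
u_t+uu_x=\int_\R\varphi(x-y)\big(u(y,t)-u(x,t)\big)\rho(y,t)\dd y
\end{equation}
on the whole line, with $\varphi(x)=|x|^{-1-\alpha}$ and $\alpha\in(0,1]$. We write
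\[
\Lambda^\alpha g(x)=\mathrm{p.v.}\int_\R\varphi(x-y)\big(g(x)-g(y)\big)\dd y,
\]
and we always assume that the initial data satisfy, for some $a>0$,
\begin{equation}\label{data}
u_0\in L^\infty(\R),\qquad \rho_0\in L^1(\R)\cap L^\infty(\R),\qquad
0\le G_0\equiv(u_0)_x-\Lambda^\alpha\rho_0\le a\rho_0 .
\end{equation}
We leave aside the trivial case $\rho_0\equiv0$, in which $u_0$ is constant, and put
\[
M_\rho=\int_\R\rho_0\dd x,\qquad M_G=\int_\R G_0\dd x,\qquad V_0(x)=\int_{-\infty}^xG_0\dd y .
\]

Cygan and Karch \cite{CK} constructed global weak solutions for such data, and showed that $\|\rho(t)\|_\infty\le B/t$ if $G_0\ge b\rho_0$ with $b>0$. Their main theorem \cite[Thm.~2.7]{CK} describes solutions with this decay. It says that, after a normalization of $u_0$, the functions $u(\lambda x,\lambda t)$ converge as $\lambda\to\infty$ to the rarefaction wave
\begin{equation}\label{wave}
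\overline u(x,t)=\begin{cases}0,&x\le0,\\ x/t,&0<x\le M_Gt,\\ M_G,&x>M_Gt,\end{cases}
\end{equation}
and that $\lambda\rho(\lambda x,\lambda t)$ converges to a uniform density on $[0,M_Gt]$.

\emph{The second assertion is false unless $\rho_0$ is a constant multiple of $G_0$.} We show that the correct limit is $t^{-1}f(x/t)$, where $f(v)\dd v$ is the image of the measure $\rho_0\dd x$ under the map $V_0$. With this correction, we prove the whole theorem (Theorem~\ref{thm:asymp}). We do so for every weak solution with the above decay, and for $\alpha<1$ we obtain uniform convergence of the velocity on $\R$.

The idea is the following. The primitive $V$ of $G=u_x-\Lambda^\alpha\rho$ is transported by the flow, and $u-V$ is small when $\rho$ is small. Hence $x+(t-s)V(x,s)$, the position at time $t$ predicted by a free flight from time $s$, is almost transported. Testing the continuity equations with a function of this quantity gives the limits at once. This replaces the argument of \cite{CK}, which uses fractional Sobolev estimates, the Aubin--Lions--Simon lemma, a passage to the limit in the rescaled system, and the uniqueness of entropy solutions to the Burgers equation.

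We also reprove the existence and decay theorems \cite[Thms.~2.3 and 2.6]{CK}, so that nothing below depends on \cite{CK}. We truncate the kernel instead of adding viscosity. The Picard theorem then replaces parabolic theory, an estimate at a maximum point replaces the Stroock--Varopoulos and Gagliardo--Nirenberg inequalities, and the Arzel\`a--Ascoli theorem provides compactness.

\subsection*{Earlier work on Euler alignment system}
System \eqref{EA} is the hydrodynamic version \cite{HT08} of the Cucker--Smale model \cite{CS07}. The conservation law for $G$ was found by Carrillo, Choi, Tadmor and Tan \cite{CCTT16} for bounded kernels. For singular kernels, it underlies the regularity results of Shvydkoy and Tadmor \cite{ST17} and of Do, Kiselev, Ryzhik and Tan \cite{DKRL18} on the torus without vacuum.

Several of our tools come from this literature. The paper \cite{DKRL18} expresses $u$ through the primitives of $\rho$ and $G$, observes that $G/\rho$ is transported, and bounds $\rho$ by the nonlinear maximum principle of Constantin and Vicol \cite{CoV12}. Our inequality \eqref{nmp} is a version of that principle. The first order equation \eqref{ode} for trajectories is the one studied by Leslie \cite{L20}. Leslie and Tan \cite{LT23} base a theory of weak solutions for locally integrable kernels on the primitive of $\rho$. The symmetrization \eqref{sym} is familiar from the two dimensional Euler equations \cite{Sch95}, and comparison with a free flight is a standard device of scattering theory. We know of no earlier alternative proof, or correction, of the theorems in \cite{CK}.

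\subsection*{Porous medium equation with nonlocal pressure}
If $G\equiv0$, system \eqref{EA} becomes the nonlocal porous medium equation of Biler, Karch and Monneau \cite{BKM10}, who also work with the primitive of $\rho$, and of Caffarelli and V\'azquez \cite{CV11}. The rate in our estimate \eqref{smoothing} is that of the self-similar solutions from \cite{BKM10}.

\subsection*{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $g(t)$ for $g(\cdot,t)$, and $\partial_x^{-1}g(x)$ for $\int_{-\infty}^xg\dd y$. Throughout,
\[
P=\partial_x^{-1}\rho,\qquad V=\partial_x^{-1}G,\qquad
K(x)=\frac{\operatorname{sgn}x}{\alpha|x|^\alpha},\qquad \K g=K*g .
\]
For $\alpha=1$ the convolution is a principal value, and $\K$ is $\pi$ times the Hilbert transform. Constants $C$ may depend on $\alpha$ and on the data, but not on $\eps$, $\lambda$ or $t$.

\section{Results and comments}

\subsection*{Statement of the problem}
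Following \cite{CK}, we write \eqref{EA} as
\begin{gather}
\rho_t+(\rho u)_x=0,\qquad G_t+(Gu)_x=0,\label{cont}\\
u_x=G+\Lambda^\alpha\rho,\qquad u_t+uG+\Lambda^\alpha(\rho u)=0.\label{vel}
\end{gather}

\begin{definition}\label{def}
A weak solution is a triple $u\in L^\infty(\R\times(0,\infty))$ and $\rho,G\in L^\infty\big((0,\infty),L^1(\R)\cap L^\infty(\R)\big)$ such that $0\le G\le a\rho$, $u_x=G+\Lambda^\alpha\rho$ in distributions, and
\begin{gather}
\int_0^\infty\!\!\int_\R g(\psi_t+u\psi_x)\dd x\dd t+\int_\R g_0\psi(\cdot,0)\dd x=0
\quad\text{for }g=\rho\text{ and }g=G,\label{weakg}\\
\int_0^\infty\!\!\int_\R\big(u\psi_t-uG\psi-\rho u\Lambda^\alpha\psi\big)\dd x\dd t+\int_\R u_0\psi(\cdot,0)\dd x=0\label{weaku}
\end{gather}
for all $\psi\in C_c^\infty(\R\times[0,\infty))$.
\end{definition}

By these equations, $\rho$, $G$ and $u$ have representatives that are weakly-$*$ continuous in time, and we always use them. For $\alpha<1$, the velocity is in fact continuous on $\R\times[0,\infty)$ (Lemma~\ref{lem:u}). Thus our solutions satisfy both \cite[Def.~2.1]{CK} and \cite[Def.~2.2]{CK}. The case $\alpha=1$ is included because it appears in the statement of \cite[Thm.~2.3]{CK}; the continuity requirement in those definitions is then void. Conversely, the solutions from \cite[Thm.~2.3]{CK} satisfy Definition~\ref{def}.

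The operator $\K$ is denoted by $\partial_x^{-1}\Lambda^\alpha$ in \cite{CK}. Since $(\K\rho_0)_x=\Lambda^\alpha\rho_0$ (Lemma~\ref{lem:K}), there is a constant $\kappa$ such that
\begin{equation}\label{kappa}
u_0=\kappa+V_0+\K\rho_0 .
\end{equation}

\subsection*{Existence of solutions}

\begin{theorem}[Existence of solutions]\label{thm:exist}
For $\alpha\in(0,1]$ and data as in \eqref{data}, there is a weak solution such that, for all $t>0$ and $p\in[1,\infty]$,
\begin{gather}
\|u(t)\|_\infty\le\|u_0\|_\infty,\qquad 0\le G(t)\le a\rho(t),\qquad
\tfrac1a\|G(t)\|_p\le\|\rho(t)\|_p\le\|\rho_0\|_p,\label{basic}\\
\|\rho(t)\|_p\le M_\rho^{\frac1p}\big(M_\rho^\alpha/t\big)^{\frac1{1+\alpha}\left(1-\frac1p\right)}.\label{smoothing}
\end{gather}
\end{theorem}

\begin{remark}
The decay stated in \cite[Thm.~2.3]{CK} has the form $\|\rho(t)\|_p\le Ct^{-(1-1/p)/(2+\alpha)}$. It follows from ours by interpolation with $L^1$, because \eqref{basic} and \eqref{smoothing} give $\|\rho(t)\|_\infty^{2+\alpha}\le\|\rho_0\|_\infty M_\rho^\alpha/t$.

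With that exponent, the constant has to depend on more than the mass. Take $\rho_0=\lambda\eta(\lambda\,\cdot)$ with $0\le\eta\in C_c^\infty(\R)$, and $u_0=\K\rho_0$. Then $\|u_0\|_\infty=C\lambda^\alpha$, so at time $t=\lambda^{-1-\alpha}$ all the mass lies in an interval of length $C/\lambda$. Hence $\|\rho(t)\|_p\ge C^{-1}t^{-(1-1/p)/(1+\alpha)}$, with $t$ arbitrarily small.
\end{remark}

\subsection*{Asymptotic behavior and rarefaction waves}

\begin{theorem}[Decay estimates]\label{thm:decay}
If also $G_0\ge b\rho_0$ with $b>0$, the solution constructed in Theorem~\ref{thm:exist} satisfies $b\rho(t)\le G(t)\le a\rho(t)$ and
\[
\|\rho(t)\|_p\le M_\rho^{\frac1p}(bt)^{-1+\frac1p},\qquad
\|G(t)\|_p\le M_G^{\frac1p}(bt/a)^{-1+\frac1p}
\]
for all $t>0$ and $p\in[1,\infty]$.
\end{theorem}

The main theorem concerns the rescaled functions
\[
\rho^\lambda(x,t)=\lambda\rho(\lambda x,\lambda t),\qquad
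G^\lambda(x,t)=\lambda G(\lambda x,\lambda t),\qquad
u^\lambda(x,t)=u(\lambda x,\lambda t).
\]

\begin{theorem}[Asymptotic behavior]\label{thm:asymp}
Let $\alpha\in(0,1]$, and let $\kappa=0$ in \eqref{kappa}. Consider any weak solution such that $\|\rho(t)\|_\infty\le B/t$ for some $B$ and all $t>0$. Then $M_G>0$, and the image of $\rho_0\dd x$ under $V_0$ has a bounded density $f$ supported in $[0,M_G]$. Define $\overline u$ by \eqref{wave} and
\[
\overline\rho(x,t)=\frac1tf\Big(\frac xt\Big),\qquad
\overline G(x,t)=\frac1t\mathbf 1_{(0,M_G]}\Big(\frac xt\Big).
\]
The following holds for all $0<t_1<t_2$ and $R>0$, with limits taken as $\lambda\to\infty$.
\begin{itemize}
\item[(i)] $\rho^\lambda\to\overline\rho$ and $G^\lambda\to\overline G$ weakly in $L^r\big([t_1,t_2],L^p(\R)\big)$ for all $r,p\in(1,\infty)$.
\item[(ii)] $\sup_{t\ge t_1}\|u^\lambda(t)-\overline u(t)\|_{L^q([-R,R])}\to0$ for all $q\in[1,\infty)$. If $\alpha<1$, then $u^\lambda\to\overline u$ uniformly on $\R\times[t_1,\infty)$.
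\item[(iii)] The limit is a weak solution of
\[
\overline\rho_t+(\overline\rho\,\overline u)_x=0,\qquad
\overline G_t+(\overline G\,\overline u)_x=0,\qquad \overline u_x=\overline G
\]
with $\overline\rho(0)=M_\rho\delta_0$ and $\overline G(0)=M_G\delta_0$.
\item[(iv)] The formula $\overline\rho=(M_\rho/M_G)\overline G$ asserted in \cite[Thm.~2.7]{CK} holds if and only if $\rho_0=(M_\rho/M_G)G_0$.
\end{itemize}
\end{theorem}

\begin{remark}
The last step of the proof in \cite{CK} infers that $\overline\rho/M_\rho=\overline G/M_G$, since both functions solve $g_t+(g\overline u)_x=0$ with datum $\delta_0$. This problem has many solutions. By \eqref{nonunique} below, $t^{-1}F(x/t)$ is one for every probability density $F$ on $[0,M_G]$.
\end{remark}

\subsection*{Comments on initial conditions}
Here is an explicit counterexample to the uniform limit. Let $\alpha<1$ and
\[
\rho_0=\mathbf 1_{[0,2]},\qquad G_0=\mathbf 1_{[0,1]}+2\cdot\mathbf 1_{(1,2]},\qquad u_0=V_0+\K\rho_0 .
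\]
All assumptions of \cite{CK} hold, with $b=1$, $a=2$, $M_\rho=2$ and $M_G=3$. The profile is $f=\mathbf 1_{[0,1]}+\frac12\mathbf 1_{(1,3]}$, and not $\frac23\mathbf 1_{[0,3]}$.

The momentum provides a check. Since $K$ is odd, $\int\rho u\dd x=\int\rho V\dd x$. This integral is conserved (take $h=V$ in Lemma~\ref{lem:transport}) and invariant under the rescaling. Its value here is $5/2=\int vf(v)\dd v$, while the uniform profile would carry momentum $3$.

\section{Auxiliary results on transport and non-local operators}\label{sec:aux}

Let $\psi\in C_c^\infty(\R)$. Since $K'=-\varphi$ away from the origin, an integration by parts gives $\Lambda^\alpha\psi=\K\psi'=(\K\psi)'$. The functions $\K\psi$ and $\Lambda^\alpha\psi$ are smooth, and they are $O(|x|^{-\alpha})$ and $O(|x|^{-1-\alpha})$ at infinity, respectively.

\begin{lemma}\label{lem:K}
Let $g\in L^1(\R)\cap L^\infty(\R)$ and $\psi\in C_c^\infty(\R)$. Then
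\begin{gather}
\|\K g\|_\infty\le C\|g\|_1^{1-\alpha}\|g\|_\infty^\alpha\ \text{ if }\alpha<1,\qquad
\|\K g\|_2=\pi\|g\|_2\ \text{ if }\alpha=1,\label{Kbound}\\
\int_\R\psi\,\K g\dd x=-\int_\R g\,\K\psi\dd x=\int_\R(\partial_x^{-1}g)\,\Lambda^\alpha\psi\dd x,\label{dual}\\
\int_\R\psi\,g\,\K g\dd x=\frac12\iint_{\R^2}K(x-y)\big(\psi(x)-\psi(y)\big)g(x)g(y)\dd x\dd y.\label{sym}
\end{gather}
In particular, $\K g=\Lambda^\alpha\partial_x^{-1}g$ and $(\K g)_x=\Lambda^\alpha g$ in distributions.
\end{lemma}

\begin{proof}
To get \eqref{Kbound}, split the convolution at $|x-y|=\|g\|_1/\|g\|_\infty$ if $\alpha<1$, and use the Plancherel theorem if $\alpha=1$. Identity \eqref{sym} and the first equality in \eqref{dual} hold for every bounded odd kernel, by the Fubini theorem. Apply them to $K\mathbf 1_{|x|>\delta}$ and let $\delta\to0$; the convolutions converge uniformly if $\alpha<1$ and in $L^2$ if $\alpha=1$. The second equality in \eqref{dual} is an integration by parts.
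\end{proof}

\begin{lemma}\label{lem:transport}
Let $u$ be bounded, and let $g\in L^\infty\big((0,\infty),L^1(\R)\cap L^\infty(\R)\big)$ satisfy \eqref{weakg}. For each $t>0$ and each bounded Lipschitz function $h=h(x,s)$ on $\R\times[0,t]$,
\begin{equation}\label{test}
\int_\R h(t)g(t)\dd x-\int_\R h(0)g_0\dd x=\int_0^t\!\!\int_\R(h_s+uh_x)\,g\dd x\dd s .
\end{equation}
Moreover, $\int g(t)\dd x$ is constant, and $\Gamma=\partial_x^{-1}g$ is a bounded Lipschitz function on $\R\times[0,\infty)$ with $\Gamma_t+u\Gamma_x=0$ a.e.
\end{lemma}

\begin{proof}
For smooth compactly supported $h$, identity \eqref{test} is the usual time-integrated form of \eqref{weakg}. Mollifying and cutting off a general $h$, we obtain such functions $h_n$ with $h_n\to h$ everywhere and $\nabla h_n\to\nabla h$ a.e., with uniform bounds. Since $g$ is integrable, \eqref{test} follows by dominated convergence.

The choice $h=1$ gives the conservation of mass. The choice $h=\int_x^\infty\psi\dd y$, with $\psi\in C_c^\infty(\R)$, gives $\Gamma(t)-\Gamma(0)=-\int_0^tug\dd s$. Together with $\Gamma_x=g$, this proves the last claim.
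\end{proof}

\begin{lemma}\label{lem:u}
Let $u$ be bounded, and let $\rho$ and $G$ be as in Lemma~\ref{lem:transport}, with data \eqref{data}. Then equations \eqref{vel} hold in the sense of Definition~\ref{def} if and only if
\begin{equation}\label{ansatz}
u=\kappa+V+\K\rho .
\end{equation}
For $\alpha<1$, the right-hand side is continuous on $\R\times[0,\infty)$.
\end{lemma}

\begin{proof}
Call the right-hand side $U$. Then $U(0)=u_0$ and $U_x=G+\Lambda^\alpha\rho$. For $\psi\in C_c^\infty(\R\times[0,\infty))$, identity \eqref{dual} gives
\[
\int_\R U\psi\dd x=\int_\R\big((\kappa+V)\psi+P\Lambda^\alpha\psi\big)\dd x .
\]
We differentiate in time, using $V_t=-uG$ and $P_t=-\rho u$, and integrate over $(0,\infty)$:
\[
\int_0^\infty\!\!\int_\R\big(U\psi_t-uG\psi-\rho u\Lambda^\alpha\psi\big)\dd x\dd t+\int_\R u_0\psi(\cdot,0)\dd x=0 .
\]
Thus \eqref{weaku} says that $\iint(u-U)\psi_t=0$ for all $\psi$. This is equivalent to $u=U$, because every function in $C_c^\infty(\R\times[0,\infty))$ is of the form $\psi_t$.

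For $\alpha<1$, we have $\K\rho(x,t)=\int\varphi(z)\big(P(x,t)-P(x+z,t)\big)\dd z$. The integrand is continuous in $(x,t)$ and is dominated by $C\min(1,|z|)\varphi(z)\in L^1(\R)$.
\end{proof}

Theorem~\ref{thm:asymp} uses only this section. A reader interested in that theorem alone may go directly to Section~\ref{sec:asymp}.

\section{Regularised system}

For $0<\eps\le M_\rho/\|\rho_0\|_\infty$, we set
\[
\varphi_\eps(x)=\max(|x|,\eps)^{-1-\alpha},\qquad
K_\eps(x)=\operatorname{sgn}x\int_{|x|}^\infty\varphi_\eps\dd z .
\]
The kernel $K_\eps$ is bounded and odd, lies between $0$ and $K$, and equals $K$ for $|x|\ge\eps$. Hence, for every integrable Lipschitz function $g$,
\begin{equation}\label{Kerr}
\|\K g-K_\eps*g\|_\infty\le\|g'\|_\infty\int_{-\eps}^\eps|zK(z)|\dd z=C\eps^{2-\alpha}\|g'\|_\infty .
\end{equation}
Let $\rho_0^\eps$ and $G_0^\eps$ be the convolutions of $\rho_0$ and $G_0$ with a standard mollifier of width $\sqrt\eps$. They are smooth and vanish at infinity. We consider the problem
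\begin{equation}\label{reg}
\begin{gathered}
P^\eps_t+u^\eps P^\eps_x=0,\qquad V^\eps_t+u^\eps V^\eps_x=0,\qquad
u^\eps=\kappa+V^\eps+K_\eps*\rho^\eps,\\
\rho^\eps=P^\eps_x,\qquad G^\eps=V^\eps_x,\qquad
P^\eps(0)=\partial_x^{-1}\rho_0^\eps,\qquad V^\eps(0)=\partial_x^{-1}G_0^\eps .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:reg}
Assume \eqref{data} and $G_0\ge b\rho_0$ with $b\ge0$. Problem \eqref{reg} has a solution $P^\eps,V^\eps\in C^1(\R\times[0,\infty))$ such that, for all $t>0$ and $p\in[1,\infty]$,
\begin{gather}
0\le b\rho^\eps\le G^\eps\le a\rho^\eps,\label{r1}\\
|V^\eps(\xi)-V^\eps(\xi')|\le a|P^\eps(\xi)-P^\eps(\xi')|\quad\text{for all }\xi,\xi'\in\R\times[0,\infty),\label{r2}\\
\|u^\eps(t)\|_\infty\le\|u_0\|_\infty+C\eps^{\frac32-\alpha},\label{r3}\\
\|\rho^\eps(t)\|_p\le\|\rho_0\|_p,\qquad
t\|\rho^\eps(t)\|_\infty^{1+\alpha}\le M_\rho^\alpha,\qquad
bt\|\rho^\eps(t)\|_\infty\le1.\label{r4}
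\end{gather}
\end{proposition}

\begin{proof}
By \eqref{kappa}, $u^\eps(0)$ is the mollification of $u_0$ plus $K_\eps*\rho_0^\eps-\K\rho_0^\eps$. Since $\|(\rho_0^\eps)'\|_\infty\le C\eps^{-1/2}$, estimate \eqref{Kerr} gives \eqref{r3} at $t=0$. Mollification preserves the masses and the inequalities between $\rho_0$ and $G_0$, and it does not increase $L^p$-norms. In the rest of the proof we drop the superscript $\eps$.

\emph{Trajectories.} Put $c=\|\varphi_\eps\|_1$ and $\Phi=\partial_x^{-1}\varphi_\eps$, so that $K_\eps=c\mathbf 1_{(0,\infty)}-\Phi$. We solve
\begin{equation}\label{ode}
\begin{gathered}
X_t(y,t)=\kappa+V_0(y)+cP_0(y)-Q\big(X(y,t),t\big),\qquad X(y,0)=y,\\
Q(x,t)=\int_\R\Phi\big(x-X(z,t)\big)\rho_0(z)\dd z .
\end{gathered}
\end{equation}
Since $\Phi$ is bounded and Lipschitz, the Picard theorem gives a global solution with $X-y\in C^1\big([0,\infty),C_b(\R)\big)$. The functions $Q$ and $Q_x$ are continuous, and $0\le Q_x\le N\equiv\varphi_\eps(0)M_\rho$. With $Q$ now known, \eqref{ode} is a scalar equation which is $C^1$ in $X$ and in the parameter $y$. Thus $X$ is $C^1$, and $J=X_y$ satisfies
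\[
J_t=G_0+c\rho_0-Q_x(X,t)J\ge-Q_x(X,t)J,\qquad J(y,0)=1 .
\]
Consequently $J\ge e^{-Nt}$, and $X(\cdot,t)$ is a diffeomorphism of $\R$.

Define $P(X(y,t),t)=P_0(y)$ and $V(X(y,t),t)=V_0(y)$. Then
\begin{equation}\label{lagr}
\rho(X,t)=\rho_0/J,\qquad G(X,t)=G_0/J,\qquad Q=\Phi*\rho .
\end{equation}
So \eqref{ode} reads $X_t=u(X,t)$, which proves \eqref{reg}. Estimates \eqref{r1} and \eqref{r2} are inherited from the data. We also note that
\begin{equation}\label{ux}
J_t=u_x(X,t)J,\qquad
u_x(x)=G(x)+\int_\R\varphi_\eps(x-z)\big(\rho(x)-\rho(z)\big)\dd z,
\end{equation}
and that $\rho$ and $u_x$ are bounded on bounded time intervals.

\emph{Velocity.} Differentiating \eqref{ode}, we see that $w=X_t$ satisfies
\[
w_t(y)=\int_\R\varphi_\eps\big(X(y)-X(z)\big)w(z)\rho_0(z)\dd z-Q_x(X(y),t)\,w(y).
\]
The weight in the integral is nonnegative and has mass $Q_x(X(y),t)\le N$. Hence $|(e^{Nt}w)_t|\le N\|e^{Nt}w\|_\infty$. The Gronwall lemma gives $\|w(t)\|_\infty\le\|w(0)\|_\infty$, and \eqref{r3} follows.

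\emph{Density.} By \eqref{lagr}, we have $\|\rho(t)\|_p^p=\int\rho_0^pJ^{1-p}\dd y$ for $p\in[1,\infty)$. In view of \eqref{ux}, the time derivative equals $-(p-1)\int\rho^pu_x\dd x$. It is nonpositive, because
\[
\int_\R\rho^pu_x\dd x\ge\frac12\iint_{\R^2}\varphi_\eps(x-z)\big(\rho^p(x)-\rho^p(z)\big)\big(\rho(x)-\rho(z)\big)\dd x\dd z\ge0 .
\]

Next, let $m(t)=\|\rho(t)\|_\infty=\max_y\rho_0(y)/J(y,t)$. The maximum is attained since $\rho_0$ vanishes at infinity, and $m$ is locally Lipschitz. Suppose that $m$ is differentiable at $t>0$. Let $y$ be a maximum point at that time, and put $x=X(y,t)$. The function $m-\rho_0(y)/J(y,\cdot)$ has a minimum at $t$, so $m'=-m\,u_x(x,t)$. With $\ell=M_\rho/m$, we have
\begin{equation}\label{nmp}
\int_\R\varphi_\eps(x-z)\big(m-\rho(z)\big)\dd z
\ge\varphi_\eps(\ell)\int_{x-\ell}^{x+\ell}\big(m-\rho(z)\big)\dd z
\ge\varphi_\eps(\ell)M_\rho .
\end{equation}
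In particular $m'\le0$, so $\ell\ge\eps$ and $\varphi_\eps(\ell)=\ell^{-1-\alpha}$. Now \eqref{r1}, \eqref{ux} and \eqref{nmp} give
\[
m'\le-bm^2-M_\rho^{-\alpha}m^{2+\alpha}\quad\text{a.e.}
\]
Thus $(1/m)'\ge b$ and $(m^{-1-\alpha})'\ge M_\rho^{-\alpha}$, which completes the proof of \eqref{r4}.
\end{proof}

\section{Compactness and passage to the limit}

\begin{proof}[Proof of Theorems~\ref{thm:exist} and \ref{thm:decay}]
We have $0\le P^\eps\le M_\rho$ and $0\le V^\eps\le M_G$. By Proposition~\ref{prop:reg}, these functions are Lipschitz in $(x,t)$, uniformly in $\eps$. Along a sequence $\eps\to0$, they converge locally uniformly to Lipschitz functions $P$ and $V$ with initial values $P_0$ and $V_0$. Trajectories have bounded speed, so $V^\eps(x,t)\le aP^\eps(x,t)\le aP^\eps(x+Ct,0)$. Hence $P$ and $V$ vanish as $x\to-\infty$. We define
\[
\rho=P_x,\qquad G=V_x,\qquad u=\kappa+V+\K\rho .
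\]
For every $t$, the functions $\rho^\eps(t)$ and $G^\eps(t)$ converge to $\rho(t)$ and $G(t)$ weakly in $L^p(\R)$ for all $p\in(1,\infty)$. Thus \eqref{r1}, \eqref{r2} and \eqref{r4} pass to the limit. Together with $\|g\|_p\le\|g\|_1^{1/p}\|g\|_\infty^{1-1/p}$, they give all the stated estimates of $\rho$ and $G$.

Fix $t$, a function $\psi\in C_c^\infty(\R)$ and $q\in(1/\alpha,\infty)$. By \eqref{Kerr}, we have $K_\eps*\psi\to\K\psi$ uniformly. Since $\K\psi\in L^q(\R)$,
\[
\int_\R\psi\,(K_\eps*\rho^\eps)\dd x=-\int_\R\rho^\eps(K_\eps*\psi)\dd x
\to-\int_\R\rho\,\K\psi\dd x=\int_\R\psi\,\K\rho\dd x .
\]
So $u^\eps(t)\to u(t)$ in distributions, and \eqref{r3} yields $\|u(t)\|_\infty\le\|u_0\|_\infty$.

For the flux, we use \eqref{sym} and the same identity for $K_\eps$. The kernels $K_\eps(x-y)(\psi(x)-\psi(y))$ are bounded by a fixed multiple of $\min(1,|x-y|^{-\alpha})$, and they vanish unless $x$ or $y$ lies in the support of $\psi$. By dominated convergence, they tend in $L^q(\R^2)$ to the kernel in \eqref{sym}. The functions $\rho^\eps(x)\rho^\eps(y)$ are bounded in the dual space, and they converge there weakly to $\rho(x)\rho(y)$, as one sees by testing with products. Therefore
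\[
\int_\R\psi\rho^\eps(K_\eps*\rho^\eps)\dd x\to\int_\R\psi\rho\,\K\rho\dd x .
\]
Since $V^\eps$ converges locally uniformly, the uniformly bounded functions $\rho^\eps u^\eps$ converge to $\rho u$ in distributions, for each $t$. From $P^\eps_t=-\rho^\eps u^\eps$ we conclude that $P_t+uP_x=0$ a.e.

At almost every point, both $P$ and $V$ are differentiable. There, inequality \eqref{r2} applied in the direction $(u,1)$ gives
\[
|V_t+uV_x|\le a|P_t+uP_x|=0 .
\]
Multiplying the two transport equations by $\psi_x$, where now $\psi\in C_c^\infty(\R\times[0,\infty))$, and integrating by parts, we obtain \eqref{weakg}. Lemma~\ref{lem:u} provides the remaining equations \eqref{vel}.
\end{proof}

\section{Asymptotic behavior of solutions}\label{sec:asymp}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Let $g$ be either $\rho$ or $G$, and let $\psi\in C^1(\R)$ be bounded together with its derivative. By Lemmas~\ref{lem:transport} and \ref{lem:u}, the function $V$ is bounded and Lipschitz, $V_s+uV_x=0$, and $u-V=\K\rho$. Hence
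\[
h(x,s)=\psi\Big(\frac{x+(t-s)V(x,s)}t\Big)
\quad\text{satisfies}\quad
|h_s+uh_x|\le\frac{\|\psi'\|_\infty}t|\K\rho| .
\]
In both cases of \eqref{Kbound}, the inequality $G\le a\rho$ and the conservation of mass give
\[
\int_\R|\K\rho(s)|\,g(s)\dd x\le C\|\rho(s)\|_\infty^\alpha\le C(1+s)^{-\alpha}.
\]
Inserting $h$ in \eqref{test}, we obtain
\[
\bigg|\int_\R\psi\Big(\frac xt\Big)g(x,t)\dd x-\int_\R\psi\Big(V_0(x)+\frac xt\Big)g_0(x)\dd x\bigg|
\le\frac{C\|\psi'\|_\infty}t\int_0^t\frac{\dd s}{(1+s)^\alpha}.
\]
The right-hand side tends to zero. By dominated convergence,
\begin{equation}\label{key}
\lim_{t\to\infty}\int_\R\psi\Big(\frac xt\Big)g(x,t)\dd x=\int_\R\psi(V_0)\,g_0\dd x .
\end{equation}
It remains to read the theorem off this formula.

\emph{Proof of} (i). For $g=G$, the limit in \eqref{key} is $\int_0^{M_G}\psi(v)\dd v$, because $G_0=V_0'$. For $g=\rho$ and compactly supported $\psi\ge0$, the left-hand side is at most $B\int\psi\dd v$. So the image of $\rho_0\dd x$ under $V_0$ has a density $f\le B$. It is supported in $[0,M_G]$ and has mass $M_\rho>0$, which forces $M_G>0$.

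Replacing $t$ by $\lambda t$ in \eqref{key}, we see that $g^\lambda(t)\to\overline g(t)$ in distributions for each $t>0$. Since $\|g^\lambda(t)\|_1\le C$ and $\|g^\lambda(t)\|_\infty\le C/t$, the convergence is weak in $L^p(\R)$. Dominated convergence in time gives (i).

\emph{Proof of} (ii). Take $g=G$ in \eqref{key}, and approximate $\mathbf 1_{(-\infty,v]}$ from above and below by functions $\psi$. This gives $V(tv,t)\to\overline u(v,1)$ for each $v\in\R$. These functions of $v$ are nondecreasing with values in $[0,M_G]$, and their limit is continuous and attains both $0$ and $M_G$. The convergence is therefore uniform, that is, $\|V(t)-\overline u(t)\|_\infty\to0$. Since $\overline u$ is invariant under the rescaling,
\[
(u^\lambda-\overline u)(x,t)=(V-\overline u)(\lambda x,\lambda t)+(\K\rho)(\lambda x,\lambda t).
\]
We apply \eqref{Kbound} to the last term. If $\alpha<1$, its modulus is at most $C(\lambda t)^{-\alpha}$. If $\alpha=1$, its $L^2$-norm in $x$ is at most $C\lambda^{-1/2}$, and it is bounded because $\K\rho=u-V$. This proves (ii).

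\emph{Proof of} (iii). Clearly $\overline u_x=\overline G$. Let $F$ be integrable and supported in $[0,M_G]$, and let $\zeta\in C_c^\infty(\R\times[0,\infty))$. The substitution $x=tv$ gives
\begin{equation}\label{nonunique}
\begin{aligned}
\int_0^\infty\!\!\int_\R\frac1tF\Big(\frac xt\Big)(\zeta_t+\overline u\zeta_x)\dd x\dd t
&=\int_\R F(v)\int_0^\infty\frac{\mathrm d}{\mathrm dt}\zeta(tv,t)\dd t\dd v\\
&=-\zeta(0,0)\int_\R F\dd v .
\end{aligned}
\end{equation}
We apply this to $F=f$ and to $F=\mathbf 1_{(0,M_G]}$.

\emph{Proof of} (iv). Put $\gamma=M_\rho/M_G$. If $\rho_0=\gamma G_0$, then $\overline\rho=\gamma\overline G$ by \eqref{key}. For the converse, note that $V_0$ is nondecreasing, so for each $x$,
\[
\{V_0<V_0(x)\}\subset(-\infty,x)\subset\{V_0\le V_0(x)\}.
\]
Both outer sets have $\rho_0$-mass $\int_0^{V_0(x)}f\dd v$, which therefore equals $P_0(x)$. If $f=\gamma$ on $[0,M_G]$, then $P_0=\gamma V_0$, and so $\rho_0=\gamma G_0$.
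\end{proof}

\end{document}
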